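\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\bN}{\mathbb N}
\newcommand{\I}{\mathtt{I}}
\newcommand{\II}{\mathtt{II}}
\newcommand{\III}{\mathtt{III}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf A Short Proof of Melonic Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit cubic resonant systems with Gaussian couplings and Gaussian initial data spread over $N$ modes. Dartois, Evnin, Lionni, Rivasseau and Valette proved that \emph{melonic graphs} dominate the averaged Sobolev norms at large $N$, and that the melonic series is analytic and initially increasing. We give a short, self-contained proof of these results by writing each amplitude as a sum over integer flows. A single geometric series bounds all graphs, a minimal two-edge cut identifies the dominant ones, and convexity gives the growth. The argument covers every real exponent $\gamma>1$ and every $N>1$. It also determines the exact power of $N$ with which each graph contributes.
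\end{abstract}

\tableofcontents

\section{Introduction}

Random couplings entered turbulence theory with the work of Kraichnan \cite{Kraichnan}, as a way of reducing perturbation theory to a summable family of diagrams. The same family governs large random tensors, where its members are called melonic \cite{BGRR}, and the Sachdev-Ye-Kitaev (SYK) model; see \cite{HR} for the link with Kraichnan's models. It appears again, under the name of regular couples, in the derivation of the wave kinetic equation \cite{DH}.

Dartois, Evnin, Lionni, Rivasseau and Valette \cite{DELRV} brought these ideas to the resonant system
\begin{equation}\label{eom}
i\,\frac{d\alpha_j}{dt}=\sum_{S\ge j}\sum_{k=0}^S C^S_{jk}\,\bar\alpha_{S-j}\,\alpha_k\,\alpha_{S-k},\qquad j\in\bN=\{0,1,2,\dots\},
\end{equation}
which describes weakly non-linear waves with equally spaced frequencies. They showed that melonic graphs dominate when many modes are excited, and that the sum of these graphs moves energy towards higher modes for some time. They named this \emph{melonic turbulence}. Recent simulations with fully random couplings are consistent with such a transfer \cite{BCEI}.

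The proof in \cite{DELRV} is the only one we know of. It passes to a stranded representation, counts faces, and estimates the rank of an incidence matrix between faces and vertices. The resulting bound at order $n$ carries a factor $(4n)^{3n/2-1}$, so analyticity needs a second upper bound, proved by following convolutions through five types of melonic moves. A further induction, on weighted graphs, gives the lower bound. The growth comes from evaluating all second order graphs in polylogarithms and taking their asymptotics.

In this paper we work directly with momentum conservation on the original graph. The momenta of the Wick pairs of initial data are coordinates on the space of flows, and they are exactly the variables in which the summand decays. This gives one bound, with constant $2^n$, which holds for \emph{every} graph and serves for both power counting and analyticity. It also shows that a graph can be dominant only if averaging the couplings puts no constraint on its flows. In such a graph, a minimal set of vertices cut off by two edges must be an elementary melon. Finally, the coefficient of $t^2$ is a sum of non-negative terms, so there is no need to evaluate it.

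Several ingredients have precedents. The graph expansion, the melonic moves and the degree come from \cite{DELRV}, as do the ideas of summing over independent momenta and of saving part of the decay for the root. Routing momenta along a spanning tree is classical. Two-edge cuts were used to describe melons by Gurau and Schaeffer \cite{GS}, and to prove melonic dominance in the SYK model by Bonzom, Nador and Tanasa \cite{BNT}, whose Corollary~1 is the closest relative of our Lemma~\ref{cut}. The coding of melonic graphs by trees goes back to \cite{BGRR}. The symmetrization in Section~\ref{order2} is the one behind Chebyshev's sum inequality and the $H$-theorem, and convex test functions play a similar role for the wave kinetic equation in \cite{EV}. No result of these papers is assumed below.

\section{Resonant systems}

\subsection{The model}

The couplings in \eqref{eom} are centered real Gaussian variables. Write $(j_1,j_2,j_3,j_4)=(j,S-j,k,S-k)$, and likewise with primes. The covariance is
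\begin{equation}\label{cov}
\bigl\langle C^S_{jk}\,C^{S'}_{j'k'}\bigr\rangle=\frac18\sum_{\pi}\prod_{a=1}^4\delta_{j_a,\,j'_{\pi(a)}},
\end{equation}
where $\pi$ runs over the eight permutations that preserve the partition $\{\{1,2\},\{3,4\}\}$. The initial data are centered complex Gaussian variables, independent of $C$, with
\begin{equation}\label{init}
\langle\alpha_j(0)\bar\alpha_{j'}(0)\rangle=\delta_{jj'}\frac{p^j}{N},\qquad
\langle\alpha_j(0)\alpha_{j'}(0)\rangle=0,\qquad p=1-\frac1N,\quad N>1.
\end{equation}
For $\gamma\ge0$, we expand the Sobolev norm $S_\gamma(t)=\sum_{r\ge0}r^\gamma|\alpha_r(t)|^2$ in powers of $t$ and average each coefficient. This defines a formal series $\bar S_\gamma(t)=\sum_n\bar s_{\gamma,n}t^n$.

As explained in Section~\ref{averaged}, $\bar s_{\gamma,n}$ is a finite linear combination, with coefficients independent of $N$, of the quantities
\begin{equation}\label{W}
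W_\gamma(G)=\frac1N\sum_{r\ge0}r^\gamma\cA_r(G).
\end{equation}
Here $G$ is a graph of order $n$ and $\cA_r(G)\ge0$ is its amplitude. Keeping only the melonic graphs (Definition~\ref{defmelo}) gives the series $S^{melo}_\gamma(t)=\sum_ns^{melo}_{\gamma,n}t^n$. We prove Theorems~1 and~2 of \cite{DELRV} in the following quantitative form.

\begin{theorem}\label{theo1}
The melonic graphs, and no others, are dominant. Precisely, let $\gamma\ge0$ and $N\to\infty$. If $G$ is melonic, $N^{-\gamma}W_\gamma(G)$ stays between two positive constants. Otherwise it is $O(1/N)$. In particular
\[
\bar s_{\gamma,n}=s^{melo}_{\gamma,n}+O_{\gamma,n}(N^{\gamma-1}).
\]
Moreover, for every $N>1$, the series $S^{melo}_\gamma(t)$ converges to an analytic function in the disk $|t|<1/15$.
\end{theorem}

\begin{theorem}\label{theo2}
For all real $\gamma>1$ and $N>1$, the function $S^{melo}_\gamma$ is strictly increasing on some interval $[0,\delta]$ with $\delta>0$. For $N\ge2$ one can choose $\delta$ depending only on $\gamma$.
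\end{theorem}

As in \cite{DELRV}, dominance holds order by order in $t$, and convergence of the full series $\bar S_\gamma$ is not asserted.

For $N\ge2$ we have $e^{-2/N}\le p\le e^{-1/N}$. Comparison with an integral then gives, for fixed $c>0$ and $\gamma\ge0$,
\begin{equation}\label{moment}
\frac1N\sum_{r\ge0}r^\gamma p^{cr}\asymp N^\gamma,
\end{equation}
meaning that the ratio of the two sides lies between positive constants independent of $N\ge2$.

\subsection{Tree expansion}

Represent $\alpha_r\bar\alpha_r$ by a \emph{root} vertex with two free half-edges, outgoing for $\alpha_r$ and incoming for $\bar\alpha_r$. A time derivative selects one factor and replaces it by three, according to \eqref{eom} or its conjugate. We record this by a new \emph{true vertex}, whose half-edges are numbered $1,2,3,4$ and carry the \emph{momenta} $j,S-j,k,S-k$. Half-edge~$1$ is joined to the selected half-edge, forming a \emph{solid} edge. The other three are free and stand for the new factors.

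If the selected factor is an $\alpha$, then half-edges $1,2$ are incoming, half-edges $3,4$ are outgoing, and the vertex has weight $-iC^S_{jk}$. If it is an $\bar\alpha$, the directions are reversed and the weight is $+iC^S_{jk}$.

After $n$ derivatives we have a tree with $n$ true vertices and $n+1$ free half-edges of each direction. A given tree arises once for each \emph{heap-ordering}, that is, each ordering of its true vertices in which parents precede their children.

\subsection{Averaged Sobolev norms}\label{averaged}

\head{Graphs.} We average by Wick's theorem.\footnote{At fixed $n$ the sums and averages commute. The free momenta determine all the others, their sum bounds $r$, and the mean modulus of a term is at most a constant times the product of $p^{j/2}$ over the free momenta.} Odd orders vanish, so $n$ is even from now on. By \eqref{init}, the outgoing free half-edges are joined to the incoming ones in all possible ways. This forms $n+1$ \emph{dashed} edges, and one of momentum $j$ has weight $p^j/N$. By \eqref{cov}, the true vertices are grouped in pairs of \emph{partners}. Each pair receives a factor $1/8$ and a \emph{propagator} $\pi$, which \emph{matches} the half-edges of one partner with those of the other and equates their momenta.

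A \emph{graph of order $n$} is a tree together with these choices. Its edges are the solid and dashed ones; propagators are not counted as edges. The solid edges are those with an end numbered~$1$, and they form a spanning tree. We write $h(G)\le n!$ for the number of heap-orderings, and $\epsilon(G)=\pm1$ for the product of the factors $\mp i$. The \emph{trivial graph}, of order $0$, is the root with a dashed loop.

\head{Flows.} A \emph{flow} $x$ assigns a real momentum $x_e$ to each edge, so that the incoming and outgoing sums agree at every vertex. Let $x_0$ be the momentum through the root, and put
\[
|x|=\sum_{e\text{ dashed}}x_e.
\]
A flow is \emph{admissible} if matched half-edges have equal momenta. The rules above give
\begin{equation}\label{expansion}
\bar s_{\gamma,n}=8^{-n/2}\sum_{G\text{ of order }n}\epsilon(G)\,\frac{h(G)}{n!}\,W_\gamma(G),
\qquad
\cA_r(G)=\frac1{N^n}\sum_x p^{|x|},
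\end{equation}
where $x$ runs over the admissible flows with values in $\bN$ and $x_0=r$. These are the amplitudes of \cite{DELRV}.

Removing a solid edge $e$ splits the spanning tree in two. Adding the conservation laws on one side expresses $x_e$ as a combination of dashed momenta with coefficients $0,\pm1$. Hence the dashed momenta determine the flow, and
\begin{equation}\label{edgebound}
x_e\le|x|\quad\text{for every edge $e$ and every non-negative flow $x$.}
\end{equation}
Any cycle, whatever the directions of its edges, carries a flow equal to $\pm1$ on the cycle and to $0$ elsewhere. Since each dashed edge closes a cycle with the tree, the $n+1$ dashed momenta are linear coordinates on the space of flows.

\begin{definition}
The degree $d(G)\ge0$ is the codimension of the space $L(G)$ of admissible flows in the space of all flows. Thus $\dim L(G)=n+1-d(G)$.
\end{definition}

\section{Explicit computation at order $t^2$}\label{order2}

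\subsection{Elementary melons}\label{elementary}

An \emph{elementary melon} in a graph is a pair of partners joined by three \emph{inner} edges, whose propagator matches the two ends of each inner edge. Of the two remaining \emph{outer} edges, one enters the pair, at a vertex $v$, and the other leaves it, at $v'$. So two inner edges go \emph{forward}, from $v$ to $v'$, and one goes \emph{backward}. The propagator asks only that the outer momenta be equal, which is true of every flow.

Let $a$ and $a'$ be the numbers of the outer half-edges at $v$ and $v'$. At least one of them is $1$, because the solid tree reaches the pair from the root. They fix the numbers at both ends of the backward edge, and leave two ways of attaching the forward edges. There are therefore $7\cdot2=14$ \emph{kinds} of elementary melons.

Attaching both outer edges to the root gives the $14$ melonic graphs of order two. Their flows have momentum $r$ on the outer edges, $S-r$ on the backward edge, and $k$, $S-k$ on the forward edges. These five momenta add up to $2S+r$, and subtracting the solid ones gives $|x|$:
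\begin{center}\small
\begin{tabular}{c|c|c|l|c|c|c}
type & $(a,a')$ & kinds & solid edges & $h$ & $\epsilon$ & $|x|$\\ \hline
$\I$ & $(1,1)$ & 2 & both outer & 2 & $+$ & $2S-r$\\
$\II$ & $(1,2),(2,1)$ & 4 & one outer, backward & 1 & $+$ & $S+r$\\
$\III$ & $(1,3),(1,4),(3,1),(4,1)$ & 8 & one outer, one forward & 1 & $-$ & $2S-k$
\end{tabular}
\end{center}
In the last row, $k$ is the momentum of the solid forward edge. The sign is negative exactly when the two half-edges numbered $1$ are both incoming or both outgoing.

\subsection{Sobolev norms at order two}

\begin{proposition}\label{positive}
Let $\gamma>1$. Then $s^{melo}_{\gamma,2}>0$ for all $N>1$, and there is $c_\gamma>0$ such that $s^{melo}_{\gamma,2}\ge c_\gamma N^\gamma$ for $N\ge2$.
\end{proposition}

\begin{proof}
For $0\le u\le S$ put $f_S(u)=u^\gamma+(S-u)^\gamma$ and $g_S(u)=p^u+p^{S-u}$. We insert the table in \eqref{expansion}, and symmetrize under $k\mapsto S-k$, then under $r\mapsto S-r$ and $r\leftrightarrow k$:
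\begin{align}
s^{melo}_{\gamma,2}
&=\frac1{16N^3}\sum_{S\ge0}\sum_{r,k=0}^S r^\gamma\bigl(4p^{2S-r}+4p^{S+r}-8p^{2S-k}\bigr)\nonumber\\
&=\frac1{4N^3}\sum_{S\ge0}p^S\sum_{r,k=0}^S r^\gamma\bigl(g_S(r)-g_S(k)\bigr)\nonumber\\
&=\frac1{16N^3}\sum_{S\ge0}p^S\sum_{r,k=0}^S\bigl(f_S(r)-f_S(k)\bigr)\bigl(g_S(r)-g_S(k)\bigr).\label{cheb}
\end{align}
Both $f_S$ and $g_S$ are strictly convex and symmetric about $S/2$, so both increase strictly with $|u-S/2|$. Every term of \eqref{cheb} is thus non-negative, and the term $(S,r,k)=(2,0,1)$ is positive.

For $N\ge2$, keep only the terms with $8N\le S\le16N$, $r\le S/8$ and $S/4\le k\le3S/4$. There are at least $N^3$ of them. In each one $q=p^{S/8}$ lies in $[e^{-4},e^{-1}]$, we have $p^S=q^8$, and
\[
f_S(r)-f_S(k)\ge S^\gamma\bigl(f_1(\tfrac18)-f_1(\tfrac14)\bigr),\qquad
g_S(r)-g_S(k)\ge q(1-q)(1-q^5).
\]
So each of these terms is at least a positive constant times $N^\gamma$.
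\end{proof}

\section{Melonic dominance}

We define melonic graphs in Section~\ref{melonic}, bound all amplitudes in Section~\ref{general}, and identify the dominant graphs in Section~\ref{dominant}. Section~\ref{analytic} completes the proofs of both theorems.

\subsection{Melonic graphs}\label{melonic}

A \emph{melonic reduction} deletes an elementary melon and fuses its two outer edges. The result is a graph of order $n-2$. Indeed, in the solid tree a melon of type $\I$ consists of two terminal vertices, which are removed. A melon of type $\II$ or $\III$ consists of two consecutive vertices of an unbranched path, which is shortened if both outer edges are solid and cut off otherwise. These five cases are the five moves of \cite{DELRV}. The inverse operation, a \emph{melonic insertion}, replaces one edge by five. It is determined by that edge and by the kind of the melon.

\begin{definition}\label{defmelo}
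The melonic graphs are those obtained from the trivial graph by melonic insertions.
\end{definition}

\subsection{A bound for all graphs}\label{general}

\begin{lemma}\label{upper}
Every graph $G$ of order $n$ satisfies $\cA_r(G)\le2^n\,p^{r/2}\,N^{-d(G)}$.
\end{lemma}

\begin{proof}
Write $d=d(G)$. The constant flow $1$ is admissible, so the linear form $x_0$ is non-zero on $L(G)$. The dashed momenta span the dual of $L(G)$. We can therefore complete $x_0$ to a system of coordinates on $L(G)$ with $n-d$ of them, say $u_1,\dots,u_{n-d}$. Each flow in \eqref{expansion} satisfies $|x|\ge u_1+\dots+u_{n-d}$, and also $|x|\ge r$ by \eqref{edgebound}. Averaging the two inequalities gives
\[
\cA_r(G)\le\frac{p^{r/2}}{N^n}\Bigl(\sum_{u\ge0}p^{u/2}\Bigr)^{n-d}\le\frac{p^{r/2}}{N^n}\,(2N)^{n-d},
\]
since $(1-\sqrt p)^{-1}=(1+\sqrt p)N$.
\end{proof}

\subsection{The dominant graphs}\label{dominant}

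\begin{proposition}\label{dominance}
Let $G$ have order $n$, and let $r\in\bN$ and $N>1$. If $G$ is melonic, then
\[
(n+1)^{-n}p^{(n+1)r}\le\cA_r(G)\le2^np^{r/2}.
\]
If $G$ is not melonic, then $\cA_r(G)\le2^np^{r/2}/N$.
\end{proposition}

This follows at once from Lemma~\ref{upper} and the next two lemmas.

\begin{lemma}\label{cut}
If $d(G)=0$, that is, if every flow on $G$ is admissible, then $G$ is melonic.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume $n>0$. For a non-empty set $X$ of true vertices, let $\partial X$ be the number of edges with exactly one end in $X$. It is positive because $G$ is connected, and even because true vertices have valency four. The set of all true vertices has $\partial X=2$. Choose $X$ minimal under inclusion with $\partial X=2$.

If $X$ is split into non-empty parts $Y$ and $Z$, minimality gives $\partial Y,\partial Z\ge4$. The number of edges between $Y$ and $Z$ is then
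\[
\tfrac12(\partial Y+\partial Z-\partial X)\ge3.
\]
So the subgraph induced on $X$ is connected, and remains so when any two edges are deleted.

Let $e$ be an edge of this subgraph, and let $e'$ be any other edge of $G$. By what we have just shown, some cycle contains $e$ and avoids $e'$. Its flow has $x_e=\pm1$ and $x_{e'}=0$. This flow is admissible, so no end of $e$ is matched with an end of $e'$. Hence the two ends of $e$ are matched with each other, and in particular $e$ joins two partners. The subgraph on $X$ is connected and has $\frac12(4|X|-2)\ge1$ edges, each joining two partners. It is therefore a single pair with three edges, and this pair is an elementary melon.

Let $G'$ be the graph obtained by reducing it. Any flow on $G'$ extends to $G$: send the momentum of the fused edge along one forward edge, and put $0$ on the other two inner edges. The extension is admissible, hence so is the original flow. By induction $G'$ is melonic, and therefore so is $G$.
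\end{proof}

\begin{lemma}\label{lower}
A melonic graph $G$ of order $n$ satisfies $\cA_r(G)\ge(n+1)^{-n}p^{(n+1)r}$.
\end{lemma}

\begin{proof}
Build $G$ by $n/2$ insertions, starting with momentum $r$ on the trivial graph. At an insertion into an edge of momentum $j$, choose $u,u'\in\bN$. Put $j$ on the outer edges, $u+u'$ on the backward edge, and $j+u$, $u'$ on the forward edges. The result is an admissible flow, from which $u$, $u'$ and the previous flow can be read off. The largest momentum has grown by at most $u+u'$.

We thus obtain distinct admissible flows on $G$, indexed by $(u_1,\dots,u_n)\in\bN^n$, with $x_0=r$ and $|x|\le(n+1)(r+u_1+\dots+u_n)$. Consequently
\[
\cA_r(G)\ge\frac{p^{(n+1)r}}{N^n(1-p^{n+1})^n},
\]
and $1-p^{n+1}\le(n+1)/N$ finishes the proof.
\end{proof}

\subsection{Analyticity and growth of the melonic Sobolev norms}\label{analytic}

\begin{lemma}\label{count}
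There are at most $448^m$ melonic graphs of order $2m$.
\end{lemma}

\begin{proof}
An insertion replaces an edge by five edges, which we list in a fixed order for each kind. A sequence of $m$ insertions is thus recorded by an ordered rooted tree with $m$ internal nodes, each having five children and labeled by one of $14$ kinds. Insertions into different edges commute, so the labeled tree determines the graph. The tree has $5m+1$ nodes, and is determined by saying which ones are internal in depth-first order. The last one never is. This leaves at most $2^{5m}14^m=448^m$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
The statements on dominance follow from Proposition~\ref{dominance}, \eqref{W} and \eqref{moment}, since there are finitely many graphs at each order. Put $B_\gamma=N^{-1}\sum_r r^\gamma p^{r/2}<\infty$. By \eqref{expansion}, the inequality $h(G)\le n!$, and Lemmas~\ref{upper} and~\ref{count},
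\begin{equation}\label{coeff}
|s^{melo}_{\gamma,n}|\le8^{-n/2}\,448^{n/2}\,2^nB_\gamma=224^{n/2}B_\gamma\le15^nB_\gamma.
\end{equation}
So the melonic series converges for $|t|<1/15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Only even powers of $t$ occur. By \eqref{coeff}, there is an absolute constant $K$ such that
\[
\frac{d}{dt}S^{melo}_\gamma(t)\ge2s^{melo}_{\gamma,2}\,t-KB_\gamma\,t^3,\qquad0\le t\le1/30.
\]
By Proposition~\ref{positive}, the right side is positive for $0<t^2<2s^{melo}_{\gamma,2}/(KB_\gamma)$, and this range is not empty. For $N\ge2$, the same proposition and \eqref{moment} bound $s^{melo}_{\gamma,2}/B_\gamma$ from below by a positive constant depending only on $\gamma$.
\end{proof}

\appendix

\section{Exact scaling of every graph}

This appendix is not needed for the two theorems. The degree of \cite{DELRV} is $n$ minus the number of independent momenta other than that of the root, so it equals our $d(G)$. Whether it gives the true order of each graph is left open at the end of Section~4.3 of that paper. For the contributions to the Sobolev norms, it does.

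\begin{proposition}\label{exact}
For every graph $G$ and every $\gamma\ge0$, the quantity $N^{d(G)-\gamma}W_\gamma(G)$ has a finite, positive limit as $N\to\infty$.
\end{proposition}

\begin{proof}
The space $L=L(G)$ is defined by equations with integer coefficients, so its integer points form a lattice $\Lambda$ of full rank. Normalize Lebesgue measure on $L$ so that $\Lambda$ has covolume one, and let $L_+$ be the cone of non-negative flows in $L$. Setting $x=Ny$ in \eqref{expansion} gives
\[
N^{d(G)-\gamma}W_\gamma(G)=N^{-\dim L}\sum_{y\in L_+\cap N^{-1}\Lambda}y_0^\gamma\,(p^N)^{|y|}
\;\longrightarrow\;\int_{L_+}y_0^\gamma\,e^{-|y|}\,dy.
\]
These Riemann sums converge by dominated convergence. Indeed, $p^N$ tends to $e^{-1}$ from below, the boundary of $L_+$ has measure zero, and $|y|$ bounds every coordinate on $L_+$ by \eqref{edgebound}. The integral is positive because the constant flow $1$ is an interior point of $L_+$ in $L$.
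\end{proof}

\begin{remark}
The sum over $r$ matters. Take a graph of order two and type $\I$, and change its propagator so that it matches outer half-edges with backward ones. This imposes $S=2r$. The degree is $1$, but $\cA_r=(2r+1)p^{3r}/N^2$ has order $N^{-2}$ at fixed $r$.
\end{remark}

\begin{remark}
By Proposition~\ref{exact} and \eqref{coeff}, $N^{-\gamma}S^{melo}_\gamma(t)$ converges locally uniformly in $|t|<1/15$. The limit is analytic, with Taylor coefficients $\lim_N N^{-\gamma}\bar s_{\gamma,n}$. The estimates in the proof of Theorem~\ref{theo2} are uniform in $N$, so for $\gamma>1$ this limit also increases strictly on an interval $[0,\delta]$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Kraichnan}
R.~H.~Kraichnan, ``Dynamics of nonlinear stochastic systems,'' J. Math. Phys. {\bf 2} (1961) 124.

\bibitem{BGRR}
V.~Bonzom, R.~Gurau, A.~Riello and V.~Rivasseau, ``Critical behavior of colored tensor models in the large $N$ limit,'' Nucl. Phys. B {\bf 853} (2011) 174, arXiv:1105.3122.

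\bibitem{HR}
X.-Y.~Hu and V.~Rosenhaus, ``Random coupling model of turbulence as a classical Sachdev-Ye-Kitaev model,'' arXiv:2303.03421.

\bibitem{DH}
Y.~Deng and Z.~Hani, ``Full derivation of the wave kinetic equation,'' Invent. Math. {\bf 233} (2023) 543, arXiv:2104.11204.

\bibitem{DELRV}
S.~Dartois, O.~Evnin, L.~Lionni, V.~Rivasseau and G.~Valette, ``Melonic Turbulence,'' Commun. Math. Phys. {\bf 374} (2020) 1179, arXiv:1810.01848.

\bibitem{BCEI}
A.~Biasi, B.~Cownden, O.~Evnin and A.~Iturbe Jabaloyes, ``Coherent energy cascades in nonlinear disordered Hamiltonians,'' arXiv:2609.36009.

\bibitem{GS}
R.~Gurau and G.~Schaeffer, ``Regular colored graphs of positive degree,'' Ann. Inst. Henri Poincar\'e D {\bf 3} (2016) 257, arXiv:1307.5279.

\bibitem{BNT}
V.~Bonzom, V.~Nador and A.~Tanasa, ``Diagrammatic proof of the large $N$ melonic dominance in the SYK model,'' Lett. Math. Phys. {\bf 109} (2019) 2611, arXiv:1808.10314.

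\bibitem{EV}
M.~Escobedo and J.~J.~L.~Vel\'azquez, ``On the theory of weak turbulence for the nonlinear Schr\"odinger equation,'' Mem. Amer. Math. Soc. {\bf 238} (2015), arXiv:1305.5746.

\end{thebibliography}
\end{document}
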